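# A short proof that the asymptotic repetition threshold of rich words is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková, Klouda and Pelantová proved that recurrent rich words over $d\ge2$ letters have asymptotic repetition threshold 2. We give a short, elementary and self-contained proof. One induction yields both the richness of the required words and the bound on their repetitions.

## 1. Introduction

A word of length $n$ is *rich* if it has $n$ distinct nonempty palindromic factors, the largest possible number. An infinite word is *rich* if all its factors are rich, and *recurrent* if each factor occurs infinitely often.

For an infinite word $\mathbf y$, let $L_{\mathbf y}(p)$ be the supremum of the lengths of its factors that have period $p$ (not necessarily the least period). The *asymptotic critical exponent* of $\mathbf y$ is
$$E^*(\mathbf y)=\limsup_{p\to\infty}\frac{L_{\mathbf y}(p)}{p}.$$
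This agrees with the definition in [3]. In particular $E^*(\mathbf y)=\infty$ when $\mathbf y$ contains arbitrarily high powers, because $L_{\mathbf y}(kp)\ge L_{\mathbf y}(p)$.

**Theorem** (Dvořáková, Klouda, Pelantová [3]). *For every $d\ge 2$,*
$$\inf\{E^*(\mathbf y):\ \mathbf y\text{ is a recurrent rich $d$-ary word}\}=2.$$

### Previous work

The lower bound is a short argument of Pelantová and Starosta [8]. The difficulty lies in the upper bound. For it, [3] studies the fixed point $\mathbf u$ of the morphism $\varphi$ defined in Section 2, whose three-letter case is due to Baranwal and Shallit [1]. That proof has five stages:

1. Classify all bispecial factors of $\mathbf u$ by Klouda's method [6].
2. Compute bilateral orders in $\mathbf u$ and in a binary image of $\mathbf u$, and apply two richness criteria.
3. Determine the shortest return words to bispecial factors, using a theorem on the number of return words.
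4. Insert these into a formula for $E^*$ and evaluate the limits by Perron–Frobenius theory.
5. Transfer the value to the binary image, using a theorem on words with uniform letter frequencies.

This also shows that $\mathbf u$ is rich and gives the exact value of $E^*(\mathbf u)$. The Theorem needs neither fact, and we do not reprove them. The later papers [4, 5] on the ordinary repetition threshold build on this analysis. I know of no other proof of the Theorem.

### What is new

We keep the morphism $\varphi$ and replace all five stages. We compare two occurrences of a factor directly and prove one inequality and one symmetry property for them, in a single induction (Lemma 2). We also choose a different binary coding, whose block lengths are nearly proportional to the weights in that inequality. As a result, no classification of bispecial factors or return words, no matrix asymptotics and no transfer theorem is needed.

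Pulling factors back through a morphism, as in Lemma 1, is a standard technique [6, 7]. The coding in [3] is $c\mapsto01^c$, and another specially chosen recoding of $\mathbf u$, over large alphabets, appears in [5].

### General facts

We use three known facts about arbitrary rich words. Their short proofs are in the Appendix, so the paper depends on no outside result.

**Fact A** [2]. *A finite or infinite word is rich if and only if each nonempty prefix has a palindromic suffix that occurs only once in that prefix. Factors and reversals of finite rich words are rich. In a finite rich word, the longest palindromic prefix and the longest palindromic suffix each occur only once.*

**Fact B** [9, Corollary 13]. *A binary word that is not rich has factors $0w1$ and $1w0$ for some non-palindrome $w$.*

**Fact C** [8]. *Every recurrent rich word $\mathbf y$ over a finite alphabet has $E^*(\mathbf y)\ge2$.*

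## 2. The construction

Fix $m\ge2$. On the alphabet $\{0,1,\dots,m\}$ define the morphism
$$\varphi(c)=0\,(c+1)\quad(c<m),\qquad \varphi(m)=0\,m\,m,$$
and let $\mathbf u=0102\cdots$ be its fixed point.

Let $\varepsilon>0$ solve $\varepsilon^2(2+\varepsilon)^m=1$, so that $\varepsilon<2^{-m/2}$, and put $\lambda=2+\varepsilon$. Give the letter $c$ the *weight*
$$\|c\|=1+\varepsilon\lambda^c,$$
and let the weight of a word be the sum of the weights of its letters. The weights increase with $c$, and
$$\|c+1\|=\lambda\|c\|-\|0\|\quad(c<m),\qquad \varepsilon\|m\|=\|0\|. \tag{1}$$
These identities say that $\|\varphi(w)\|=\lambda\|w\|$ for every word $w$.

Define the binary word $\mathbf x=\pi(\mathbf u)$ by
$$\pi(c)=0\,1^{n_c},\qquad n_c=\lfloor\|c\|/\varepsilon\rfloor=\lfloor 1/\varepsilon+\lambda^c\rfloor .$$
Then $n_0<n_1<\dots<n_m$. Since $\|c\|\le\varepsilon|\pi(c)|\le\|c\|+\varepsilon$ and $\|c\|\ge1$, every word $w$ satisfies
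$$\|w\|\le\varepsilon\,|\pi(w)|\le(1+\varepsilon)\|w\|. \tag{2}$$

Both morphisms $h\in\{\varphi,\pi\}$ have the form $h(c)=0t_c$, where the $t_c$ are distinct nonempty palindromes with no $0$. This has two consequences.

- The zeros of $h(\mathbf u)$ mark exactly the starts of the blocks $h(c)$, and each block determines its letter.
- If $w$ is a palindrome, then so is $h(w)0$.

## 3. Matches

A *match* in an infinite word is a pair of occurrences of factors
$$a\,w\,b\quad\text{and}\quad a'\,w\,b',$$
where $a\ne a'$ and $b\ne b'$ are letters and $w$ may be empty.

- Its *core* is $w$.
- Its *gap* $g$ is the nonempty factor that starts where the earlier copy of $w$ starts and ends just before the later copy starts.
- Its *type* is $(i,j)=(\min(a,a'),\min(b,b'))$. Note that $i,j<m$.
- It is *crossed* if $(a-a')(b-b')<0$.

If $awb$ is the earlier occurrence, then $g$ begins with the first letter of $wb$ and ends with $a'$.

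For $h\in\{\varphi,\pi\}$ and $c<m$, define a word $s_c$ and a letter $c^*$ as follows.

| | $s_c$ | $c^*$ |
|---|---|---|
| $h=\varphi$, $c<m-1$ | empty | $c+1$ |
| $h=\varphi$, $c=m-1$ | $m$ | $0$ |
| $h=\pi$ | $1^{n_c}$ | $0$ |

The table records where two blocks first differ. For all $c<c'$, the longest common prefix of $h(c)0$ and $h(c')0$ is $0s_c$. It is followed by $c^*$ in the first word and by a larger letter in the second. Both words are palindromes, so the mirror statement holds for their longest common suffix $s_c0$.

**Lemma 1.** *Let $h\in\{\varphi,\pi\}$, and let $M$ be a match in $h(\mathbf u)$ whose core contains $0$. Then there is a match $M'$ in $\mathbf u$, with core $w$, gap $g$ and type $(i,j)$, such that:*

- *$M$ has core $s_i\,h(w)\,0\,s_j$ and type $(i^*,j^*)$;*
- *the gap of $M$ is a cyclic shift of $h(g)$;*
- *$M$ is crossed if and only if $M'$ is crossed.*

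*Proof.* Cutting the core of $M$ at its zeros writes it uniquely as $s\,h(w)\,0\,s'$ with no $0$ in $s$ or $s'$. Its two copies, with their neighbouring letters, lie in $h(awb)0$ and $h(a'wb')0$ for corresponding occurrences of $awb$ and $a'wb'$ in $\mathbf u$. The neighbouring letters differ on both sides, so $a\ne a'$ and $b\ne b'$. Let $M'$ be this match.

For the same reason, $s0$ is the longest common suffix of $h(a)0$ and $h(a')0$, and $0s'$ is the longest common prefix of $h(b)0$ and $h(b')0$. By the table, $s=s_i$, $s'=s_j$, and $M$ has type $(i^*,j^*)$. Moreover, the two left neighbours are ordered as $a,a'$ are, and the two right neighbours as $b,b'$ are. This gives the last claim. Finally, the gap $G$ of $M$ satisfies $Gs=s\,h(g)$, so it is a cyclic shift of $h(g)$. ∎

**Lemma 2.** *Let a match in $\mathbf u$ have core $w$, gap $g$ and type $(i,j)$. Then:*

**(a)** $(1-\varepsilon)\|w\|+\|i\|+\|j\|-\|0\|\le\|g\|$;

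**(b)** *if the match is crossed, then $w$ is a palindrome and $i=j$.*

*Proof.* We use induction on the length of the core. Since $\mathbf u=\varphi(\mathbf u)$, the only factor of $\mathbf u$ of length at least 2 with no $0$ is $mm$.

*Case 1: the core is empty.* At least one of $ab$ and $a'b'$ is not $mm$, so $i=0$ or $j=0$. The left side of (a) is therefore $\max(\|i\|,\|j\|)$. The gap begins with a letter $\ge j$ and ends with a letter $\ge i$, so (a) holds.

If the match is crossed, then neither $ab$ nor $a'b'$ is $mm$, because $m$ is the largest letter. So both contain a $0$, necessarily in different positions, and $i=j=0$.

*Case 2: the core is nonempty and has no $0$.* One of $a,a'$ is nonzero, say $a$. Then $aw=mm$ and $b=0$. Hence $b'\ne0$, which forces $wb'=mm$ and $a'=0$. So $w=m$ and $i=j=0$, and (b) holds.

By (1), the left side of (a) is $(1-\varepsilon)\|m\|+\|0\|=\|m\|$. The gap begins with $m$, so (a) holds.

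*Case 3: the core contains $0$.* Call the match $M$ and apply Lemma 1 with $h=\varphi$. We get a match $M'$ with a shorter core. Now write $w$, $g$ and $(i,j)$ for the core, gap and type of $M'$. By (1), both $\varphi$-rows of the table satisfy
$$(1-\varepsilon)\|s_c\|+\|c^*\|=\|c+1\|=\lambda\|c\|-\|0\|.$$
So the left side of (a) for $M$ is
$$\begin{aligned}
(1-\varepsilon)\|s_i\varphi(w)0s_j\|+\|i^*\|+\|j^*\|-\|0\|
&=(1-\varepsilon)\bigl(\lambda\|w\|+\|0\|\bigr)+\lambda\|i\|+\lambda\|j\|-3\|0\|\\
&=\lambda\bigl((1-\varepsilon)\|w\|+\|i\|+\|j\|-\|0\|\bigr).
\end{aligned}$$
By induction this is at most $\lambda\|g\|=\|\varphi(g)\|$, which is the weight of the gap of $M$.

If $M$ is crossed, then so is $M'$. By induction $w$ is a palindrome and $i=j$. Hence $s_i\varphi(w)0s_j$ is a palindrome and $i^*=j^*$. ∎

## 4. Proof of the Theorem

**The word $\mathbf x$ is rich.** Suppose that $0W1$ and $1W0$ are factors of $\mathbf x$. They form a crossed match. If $W$ has no $0$, it is a palindrome. Otherwise Lemmas 1 and 2(b) give $W=s_i\,\pi(w)\,0\,s_i$ with $w$ a palindrome, so $W$ is again a palindrome. By Fact B, $\mathbf x$ is rich.

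**It is recurrent and not periodic.** The word $\mathbf u=\varphi^n(\mathbf u)$ has infinitely many zeros, so it contains its prefix $\varphi^n(0)$ infinitely often. Hence $\mathbf u$ and $\mathbf x$ are recurrent.

Suppose that $h(\mathbf u)=QQQ\cdots$ with $h\in\{\varphi,\pi\}$. Then $Q$ begins with $0$ and is followed by $0$. So $Q=h(P)$ and $\mathbf u=PPP\cdots$ with $|P|<|Q|$. If $\mathbf x$ were periodic, applying this once with $\pi$ and then repeatedly with $\varphi$ would give an infinite descent.

**Its repetitions are short.** Fix $p\ge1$, and call a position $t$ a *break* if $x_t\ne x_{t+p}$. There is a break because $\mathbf x$ is not periodic, and there are infinitely many by recurrence.

Let $f$ be a factor of $\mathbf x$ with period $p$ and $|f|>p$. Choose an occurrence of $f$ after the first break. Its first $|f|-p$ positions are not breaks, so they lie between two consecutive breaks $t<t'$. Then $x_t\cdots x_{t'}$ and $x_{t+p}\cdots x_{t'+p}$ form a match. Its gap has length $p$, and its core $W$ satisfies $|f|\le p+|W|$.

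If $W$ has no $0$, then $|W|\le n_m$. Otherwise Lemma 1 gives a match in $\mathbf u$ with core $w$ and gap $g$ such that
$$|W|\le|\pi(w)|+2n_m+1,\qquad |\pi(g)|=p.$$
Lemma 2(a) implies $(1-\varepsilon)\|w\|\le\|g\|$, so (2) gives $|\pi(w)|\le\frac{1+\varepsilon}{1-\varepsilon}\,p$. The two cases together show that
$$L_{\mathbf x}(p)\le\frac{2p}{1-\varepsilon}+2n_m+1,\qquad\text{and so}\qquad E^*(\mathbf x)\le\frac{2}{1-\varepsilon}.$$
As $m\to\infty$ we have $\varepsilon\to0$. Thus the infimum in the Theorem is at most 2 for $d=2$.

**Larger alphabets.** We now obtain words in which all $d$ letters occur. Given a recurrent rich word $\mathbf y$ and a new letter $e$, put $\mathbf y'=e\,y_0\,e\,y_1\,e\cdots$. This word is recurrent.

Suppose that the palindrome $y_k\cdots y_n$ occurs only once in $y_0\cdots y_n$. Then the palindromes $y_k\,e\cdots e\,y_n$ and $e\,y_k\,e\cdots e\,y_n\,e$ occur only once in the prefixes of $\mathbf y'$ of lengths $2n+2$ and $2n+3$ respectively, and they are suffixes of those prefixes. So $\mathbf y'$ is rich by Fact A.

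For odd $p$ we have $L_{\mathbf y'}(p)=p$, and deleting the letters $e$ shows that $L_{\mathbf y'}(2p)\le2L_{\mathbf y}(p)+1$ for all $p$. Hence $E^*(\mathbf y')\le E^*(\mathbf y)$.

Applying this step $d-2$ times to $\mathbf x$ shows that the infimum is at most 2 for every $d\ge2$. By Fact C it equals 2. ∎

## Appendix: proofs of the general facts

**Proof of Fact A** (as in [2]). When a letter is appended to a word, any new palindromic factor is a suffix. It must be the longest palindromic suffix, since a shorter one is also a prefix of the longest and so occurs earlier. Thus appending a letter adds at most one palindrome, and adds one exactly when the longest palindromic suffix occurs only once. The mirror statement holds for prepending a letter.

So, however a word is built by appending and prepending letters, it is rich exactly when every step adds a palindrome. Reversal does not change the set of palindromic factors. All the assertions follow. ∎

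**Proof of Fact B.** Let $r$ be a shortest non-rich factor, and let $q$ be its longest palindromic suffix. By Fact A, $q$ occurs at least twice in $r$, so $r$ is not a palindrome. But $q$ occurs only once in the rich word obtained by deleting the first letter of $r$. Hence $q$ is a prefix of $r$, and therefore so is every palindromic suffix of $r$. With the mirror argument, this gives:

$(*)$ *A palindrome is a prefix of $r$ if and only if it is a suffix of $r$.*

In particular $r=czc$, where $c$ is a letter and $z$ is a rich non-palindrome. Let $\bar c$ be the other letter. Let $S$ be the longest palindromic prefix of $z$ and $T$ its longest palindromic suffix. Each occurs only once in $z$, so $S$ is not a suffix of $z$ and $T$ is not a prefix of $z$. This has two consequences.

- By $(*)$, $r$ cannot begin with $cSc$ or end with $cTc$. So it begins with $cS\bar c$ and ends with $\bar cTc$.
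- Neither of the palindromes $S,T$ is a prefix of the other.

Let $w$ be the longest common prefix of $S$ and $T$. Reversing $r$ swaps $S$ and $T$ and does not affect the conclusion, so we may assume that $S$ begins with $w\bar c$ and $T$ begins with $wc$. Then $cw\bar c$ and $\bar cwc$ are factors of $r$. If $w$ were a palindrome, $r$ would end with the palindrome $cwc$ but begin with $cw\bar c$, contrary to $(*)$. ∎

**Proof of Fact C** (the argument of [8]). Let a factor $R$ of $\mathbf y$ contain a nonempty palindrome $q$ exactly twice, as a prefix and as a suffix. The longest palindromic suffix of $R$ occurs only once in $R$, so it is longer than $q$. It ends with $q$, hence begins with $q$, and so it equals $R$. Thus every such $R$ is a palindrome.

Let $P_0=y_0$, and let $P_{n+1}$ be the prefix of $\mathbf y$ that ends with the second occurrence of $P_n$. These are palindromes of increasing length. Given $N\ge1$, two of them, $P_k$ and $P_n$ with $k<n$, have the same central factor $q$ of length $2N$ or $2N+1$. Since $P_k$ is a proper prefix of $P_n$, the palindrome $q$ also occurs in $P_n$ to the left of the central occurrence.

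Let $vq$ be the factor that runs from the last such occurrence to the end of the central one. By the first paragraph it is a palindrome. Reflecting $P_n$ shows that $vq$ also occurs starting at the central occurrence of $q$. So $vvq$ is a factor of $\mathbf y$, and it has period $|v|$ because $vq$ begins with $q$.

Thus for every $N$ there is a $p$ with $L_{\mathbf y}(p)\ge2p+2N$. If these $p$ are unbounded, then $E^*(\mathbf y)\ge2$. Otherwise $L_{\mathbf y}(p)=\infty$ for some $p$, and $E^*(\mathbf y)=\infty$. ∎
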